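# Critical synthetic magnetic field and vortex distribution of a condensate in a double-well potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove how a thin Gaussian barrier changes the critical synthetic magnetic field of a trapped two-dimensional condensate in the Thomas–Fermi limit. The harmonic-trap value is multiplied by $1-\mathcal S/\ln(R/l_h)$, where $\mathcal S$ is the tunnelling action at the trap centre, $R$ is the cloud radius and $l_h$ is the healing length. Once the ends of the barrier become opaque, the critical field vanishes at leading order. We also obtain the vortex distribution at every field of order $\ln(R/l_h)$. A barrier that lowers the critical field strictly increases the total number of vortices, but it raises the field at which they populate the wells.

## I. Introduction

Raman dressing gives neutral atoms an effective magnetic field, and so creates vortices in a trap at rest [1,2]. Bai, Roy, Angom and Muruganandam [3] simulated a condensate divided by a Gaussian barrier while this field is ramped up. In their runs the barrier lowered the critical detuning gradient from $0.89\times10^9$ to $0.26\times10^9$ Hz/m and increased the number of vortices. They attributed this to the low density in the barrier. Vortex chains inside a barrier have also been found numerically in rotating double wells [4] and in atomic Josephson junctions [5].

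Without a barrier, the critical field is known rigorously [6,7]. Above it, the vortex density solves an obstacle problem, as shown for superconductors [8,9] and condensates [10]. These theories do not allow the density to collapse along a line. For superconducting junctions, Gurevich [11] found in a phase-only model that a Josephson length replaces the core size in the vortex energy. This is the physical idea behind our result. The closest rigorous work we know is by Kachmar [12], on a superconductor with a thin normal layer. He excluded vortices below a field proportional to the small density in the layer, and left the sharp threshold open.

In this work we find the sharp equilibrium threshold for the condensate. For a barrier $U_0e^{-2y^2/\sigma^2}$, define

$$\mathcal S(E)=\frac1\hbar\int\sqrt{2m\,[U_0e^{-2y^2/\sigma^2}-E]_+}\;dy .$$

With $\mu$ the chemical potential, the ratio of the double-well and harmonic critical fields is, at leading order,

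$$\frac{B_1}{B_h}=\begin{cases}1-\dfrac{\mathcal S(\mu)}{\ln(R/l_h)},&\mathcal S(0)<\ln(R/l_h),\\[2mm] 0,&\mathcal S(0)>\ln(R/l_h).\end{cases}\tag{1}$$

The reduction is therefore linear in the action, although the density in the barrier is exponentially small in it. The main new tool is a sharp energy bound for arbitrarily many vortices in a tunnel barrier (Lemma 3).

Section II introduces the model and estimates the density in the barrier. Section III derives the vortex distribution, and from it the critical field and the vortex number. Section IV concludes.

## II. Condensate in an artificial gauge potential

### A. Gross–Pitaevskii energy

We use the lowest dressed state, as in [1,3], and rescale $x$ to absorb the effective mass. Lengths are in units of the Thomas–Fermi radius $R$ along $x$. We put $l_h=\hbar/\sqrt{2m\mu}$, $\varepsilon=l_h/R$ and $L=\ln(1/\varepsilon)$. The energy is

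$$E_A[\psi]=\int_{\mathbb R^2}\frac12|(\nabla-iA)\psi|^2+\frac{V+W}{2\varepsilon^2}|\psi|^2+\frac{|\psi|^4}{4\varepsilon^2},$$

where $V=x^2+\Lambda^2y^2$ and $W$ is the barrier. The Thomas–Fermi density is $\rho=(1-V)_+$, and $\Omega=\{\rho>0\}$. A ground state minimizes $E_A$ at fixed $\int|\psi|^2=\int\rho$.

We take $A=LA_0$ with $A_0=b(-y,0)$, so that the field is $B=bL$. The limit is $\varepsilon\to0$ at fixed $b>0$. Raman dressing also shifts $\Lambda^2$ by $O(\varepsilon^2L^2)$, which affects no estimate and is omitted.

A quantity is *negligible* if it is $O(\varepsilon^\gamma)$ for some $\gamma>0$, and *moderate* if it is $O(L^C)$ for some $C$. We write $\nabla^\perp=(-\partial_y,\partial_x)$ and $j(u)=\operatorname{Im}(\bar u\nabla u)$.

The positive ground state $\eta$ at $A=0$ satisfies

$$\varepsilon^2\Delta\eta=(\eta^2-a+W)\eta,\qquad a=\lambda-V,\tag{2}$$

with a multiplier $\lambda$. For normalized $\psi=\eta u$, the Lassoued–Mironescu identity [13,7] gives $E_A[\psi]=E_0[\eta]+F_A[u]$, where

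$$F_A[u]=\int f_A(u),\qquad f_A(u)=\frac{\eta^2}2|(\nabla-iA)u|^2+\frac{\eta^4}{4\varepsilon^2}(1-|u|^2)^2 .$$

The particle current is $J=\eta^2j(u)-A|\psi|^2$.

### B. Double-well potential

The barrier is $W=W_0(y/\sigma)$, where $W_0(t)=Ue^{-2t^2}$ and $U=U_0/\mu>0$ is fixed. We assume that the limits

$$s=\lim\frac{\sigma}{\varepsilon L}\in[0,\infty],\qquad \beta=\lim\min\Big(1,\frac{\ln\sigma}{\ln\varepsilon}\Big)>0$$

exist. Along subsequences, this covers every barrier of negligible width.

On the axis $y=0$ we write $p=1-x^2$. The tunnelling action at $x$, in units of $L$, is

$$S(p)=s\int_{\mathbb R}[W_0(t)-p]_+^{1/2}\,dt .$$

For $s=\infty$ we set $S(p)=\infty$ when $p<U$.

A vortex in a well costs energy $\pi\rho L$. We shall show that a vortex on the barrier costs $\pi cL$, where

$$c=\begin{cases}p\,[1-S(p)]_+,&s<\infty,\\ p-(1-\beta)U,&s=\infty,\ p>U,\\ 0,&s=\infty,\ p\le U.\end{cases}\tag{3}$$

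The first line describes a core enlarged to the Josephson length $\varepsilon^{1-S}$. The second describes an ordinary core in a depleted channel, as for small pinning sites [14]. We call the barrier *opaque* where $c=0$. Both $c$ and $c/p$ are nonincreasing in $|x|$.

### C. Corrections to the Thomas–Fermi density

**Lemma 1.** (i) The quantities $\|\eta^2-\rho\|_2$, $\int(V-1)_+\eta^2$ and $|\lambda-1|$ are negligible.

(ii) For any disc $\mathcal B$ with centre $z$ and radius $r$,

$$\eta^2(z)\ge\inf_{\mathcal B}(a-W)-\frac{6\varepsilon^2}{r^2},\qquad \eta(z)\le\big[\sup_{\mathcal B}(a-W)\big]_+^{1/2}+\frac{3\varepsilon}r .$$

*Proof.* (i) At fixed norm, $4\varepsilon^2E_0[\eta]$ differs by a constant from

$$\int 2\varepsilon^2|\nabla\eta|^2+(\eta^2-\rho)^2+2(V-1)_+\eta^2+2W\eta^2 .$$

The normalized trial function $\min(\sqrt\rho,\rho/\sqrt\varepsilon)$ makes this $O(\varepsilon^2L+\sigma)$. Multiplying (2) by $\eta$ and integrating then shows that $(\lambda-1)\int\eta^2-\int\eta^2(\eta^2-\rho)$ is negligible.

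(ii) For any smooth $v>0$, Eq. (2) gives

$$\eta^2\ge a-W+\varepsilon^2\Delta v/v\quad\text{at an interior minimum of }\eta/v,\tag{4}$$

and the reverse inequality at an interior maximum. For the lower bound, let $v$ be the first Dirichlet eigenfunction of $\mathcal B$. It peaks at $z$, and its eigenvalue is below $6/r^2$.

For the upper bound, let $M=[\sup_{\mathcal B}(a-W)]_+^{1/2}$. Where $\eta>M$ we have $\varepsilon^2\Delta\eta\ge(\eta-M)^3$. The function $v(z')=3\varepsilon r/(r^2-|z'-z|^2)$ satisfies $\varepsilon^2\Delta v\le v^3$ and diverges on $\partial\mathcal B$. Hence $\eta-M\le v$. ∎

Put $w=(\sigma+\varepsilon)L^2$, and call $\{|y|\le w\}$ *the strip*. The choices $r=\sqrt\varepsilon$ and $r=w/2$ give

$$\rho-U-o(1)\le\eta^2\le\rho+o(1),\qquad \eta^2\ge\rho-O(L^{-4})\ \text{ off the strip}.\tag{5}$$

**Lemma 2.** Fix $\theta>0$. For small $\varepsilon$:

(i) If $s<\infty$, then $\eta^2\ge\varepsilon^{S(p)+\theta}$ for $|y|\le w$ and $p\ge L^{-3/2}/2$.

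(ii) If $s>0$, then $\eta^2\le\varepsilon^{\min(S(p),1)-\theta}$ for $|y|\le\varepsilon$ and $\theta\le p\le U-\theta$.

*Proof.* For finite $s'>0$ and an even function $k>0$, put $\sigma'=s'\varepsilon L$ and $\Phi(y)=s'L\int_0^{y/\sigma'}k$. Then

$$\varepsilon^2\frac{(\cosh\Phi)''}{\cosh\Phi}=k^2+\frac{k'}{s'L}\tanh\Phi.\tag{6}$$

(i) Take $s'>s$, so that $W\le W_0(y/\sigma')$, and fix a small $\theta'$. Let $p_0=0$ if $p\le2\theta'$. Otherwise let $p_0$ be the multiple of $\theta'$ in $(p-2\theta',p-\theta']$. Only finitely many values of $p_0$ occur.

Let $k^2$ be a slight smoothing from above of $(1+\theta')[W_0-p_0]_++\theta'/\cosh t$, with $|k'|\le Ck$. Then (6) is at least $W-p_0-O(L^{-2})$. Also $s'\int_{\mathbb R}k\le S(p)+\theta/2$ if $s'-s$ and $\theta'$ are small.

On the rectangle $|x'-x|<\sqrt\varepsilon$, $|y|\le w$, use

$$v=\cos\frac{\pi(x'-x)}{2\sqrt\varepsilon}\,\cosh\Phi(y).$$

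The minimum of $\eta/v$ lies on $|y|=w$ or in the interior. By (5) or (4) respectively, $\eta\ge1/L$ at that point. Thus $\eta(x,y)\ge L^{-1}e^{-\Phi(\infty)}$, which proves (i).

(ii) Take $s'<s$, so that $W\ge W_0(y/\sigma')$. Let $k^2=W_0-p-\theta'$ on $[-T,T]$, where $W_0(T)=p+2\theta'$. Choose $s'$ and $\theta'$ so that $s'\int_{-T}^Tk\ge\min(S(p),1)-\theta/2$.

On $|x'-x|\le\sqrt\varepsilon$, $|y|\le T\sigma'$, use $v=\cosh[(x'-x)/(\varepsilon L^2)]\cosh\Phi(y)$. Here $\varepsilon^2\Delta v/v<W-a$, so $\eta/v$ has no interior maximum. On the boundary, $\eta\le2$ and $v\ge\cosh\Phi(T\sigma')$. Since $\Phi$ is bounded for $|y|\le\varepsilon$, (ii) follows. ∎

## III. Results and discussion

### A. The limiting problem

Let $\mathcal K$ consist of the functions $\xi\in H^1_0(\Omega)$ with $\int|\nabla\xi|^2/\rho<\infty$ and

$$|\xi|\le\rho/2\ \text{ in }\Omega,\qquad |\xi(x,0)|\le c/2 .$$

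The strictly concave functional

$$D(\xi)=\int_\Omega b\,\xi-\frac{|\nabla\xi|^2}{2\rho}$$

has a unique maximizer $\xi_b$ in $\mathcal K$. Define

$$\nu=b+\operatorname{div}(\nabla\xi_b/\rho).$$

To count vortices, take a closed rectangle $\mathcal R\subset\Omega$ with sides parallel to the coordinate axes. We require that its boundary meet the barrier only transversally, and only where $c>0$. Let $\mathcal R_\tau$ be obtained by moving each side outward by $\tau\in[0,\tau_0]$, with $\tau_0$ small and fixed. Let $n(\tau)$ be the winding number of $\psi$ on $\partial\mathcal R_\tau$.

**Theorem 1.** For any ground states, as $\varepsilon\to0$:

(a) $\min E_A-\min E_0=L^2[D(\xi_b)+o(1)]$.

(b) $J/L\to\nabla^\perp\xi_b$ as distributions. Hence the vorticity $\operatorname{curl}(J/\rho+A)/L$ converges to $\nu$ in $\Omega$.

(c) Outside a set of $\tau$ of negligible measure, $\psi$ has no zero on $\partial\mathcal R_\tau$. Integrating over the remaining $\tau$,

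$$\int n(\tau)\,d\tau=\frac L{2\pi}\int_0^{\tau_0}\nu(\mathcal R_\tau)\,d\tau+o(L).$$

Thus $L\nu/2\pi$ is the vortex density. On opaque parts of the barrier it counts vortices through the jump in tangential velocity, as is usual for Josephson vortices.

We record three properties of the limiting problem.

- Dropping the lower constraints does not change the maximizer, because $D(\xi_+)\ge D(\xi)$. Hence $\xi_b\ge0$ and $\nu\ge0$.
- The measure $\nu$ vanishes on open sets where $\xi_b$ stays below its upper constraints by a fixed margin.
- Testing two problems with the minimum and maximum of their solutions shows that $\xi_b$ increases with $b$ and with the upper constraints. In particular, $\xi_b/b$ is nonincreasing in $b$.

### B. Harmonic potential

Put $b_h=2(1+\Lambda^2)=-\Delta\rho$. The vortex-free stream function

$$\xi_M=\frac{b\rho^2}{2b_h}$$

solves $\operatorname{div}(\nabla\xi_M/\rho)=-b$. Therefore

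$$D(\xi)=D(\xi_M)-\int\frac{|\nabla(\xi-\xi_M)|^2}{2\rho}.\tag{7}$$

By comparison, $\xi_b\le\xi_M$. Moreover, $\nu=0$ exactly when $\xi_M\in\mathcal K$.

Without a barrier we have $c=p$, and this condition is $b\le b_h$, the known threshold [6]. We denote the solution for this case by $\xi^0$ and $\nu^0$.

### C. Double-well potential

We now prove Theorem 1.

#### 1. Lower bound

Write $e_r(u)=\frac12|\nabla u|^2+(1-|u|^2)^2/(4r^2)$. We use Jerrard's weighted Jacobian estimate ([15], Lemma 8; see also [7]) in the following form. For each $\kappa\in(1,2)$ there are $C,\alpha>0$ such that

$$\Big|\int\nabla^\perp\zeta\cdot j(u)\Big|\le\frac{2\kappa}{|\ln r|}\int|\zeta|\,e_r(u)+Cr^\alpha(1+\|\zeta\|_{W^{1,\infty}})^2\Big(1+\int_Qe_r(u)\Big).\tag{8}$$

Here $Q$ is a square of side at most 1, $u\in H^1(Q)$, $\zeta$ is Lipschitz with compact support in $Q$, and $r$ is small.

**Lemma 3.** Let $Q$ be centred on the axis, with moderate inverse side length. Let $\ell\ge w$ be negligible. Suppose that a weight $m>0$ and a constant $m_0\in[L^{-2},1]$ satisfy

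$$m\ge m_0\ \text{ off the strip},\qquad m_0\int_{-w}^w\frac{dy}{m}\le\ell\ \text{ for each }x.$$

For $|u|\le1$, put

$$g=\frac m2|\nabla u|^2+\mathbf 1_{|y|>w}\,\frac{m_0(1-|u|^2)^2}{4\varepsilon^2L^2},\qquad G=\int_Qg .$$

Let $\zeta$ be as in (8), and let $G$ and $\|\zeta\|_{W^{1,\infty}}$ be moderate. Then, for each $\kappa>1$ and up to a negligible error,

$$m_0|\ln\ell|\,\Big|\int_{|y|>w}\nabla^\perp\zeta\cdot j(u)\Big|\le2\kappa\int|\zeta|g+\frac{C\|\zeta\|_\infty G}{\ln L}.$$

*Proof.* We replace $u$ near the barrier by an interpolation of small energy. Let $[u]_t=u(x,t)-u(x,-t)$. The Cauchy–Schwarz inequality gives

$$m_0|[u]_\ell|^2\le3\ell\int m|\partial_yu|^2dy .$$

Applying Hardy's inequality to $[u]_t-[u]_\ell$, we obtain

$$m_0\int dx\int_\ell^{\ell L}\frac{|[u]_t|^2}{t^2}\,dt\le CG.\tag{9}$$

For $t\in[\ell,\ell L]$, let $u_t$ equal $u$ for $|y|\ge t$ and be affine in $y$ for $|y|\le t$. For $\vartheta\in[0,1]$ we have

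$$1-|\vartheta u_++(1-\vartheta)u_-|^2=\vartheta(1-|u_+|^2)+(1-\vartheta)(1-|u_-|^2)+\vartheta(1-\vartheta)|u_+-u_-|^2 .$$

Since $|u|\le1$, it follows that

$$H(t):=\int_{|y|<t}e_{\ell L}(u_t)\le C\int\Big[\frac{|[u]_t|^2}t+t\sum_\pm e_{\ell L}(u)(x,\pm t)\Big]dx .$$

By (9), $m_0\int_\ell^{\ell L}H(t)\,dt/t\le CG$. So some $t$ has $m_0H(t)\le CG/\ln L$.

Apply (8) to this $u_t$, with $r=\ell L$ and a slightly smaller $\kappa$. For $|y|>t$ we have $m_0e_{\ell L}(u)\le g$. The integrals of $|j(u_t)|$ over $|y|<t$ and of $|j(u)|$ over $w<|y|<t$ are at most $\sqrt t$ times a moderate factor, and so are negligible. ∎

For $\delta>0$, define a reduced cost $c_\delta$ as follows. If $s<\infty$, let $c_\delta=p[1-S(p)-\delta]_+$. If $s=\infty$, let $c_\delta=c-\delta$ for $p>U+\delta$, and $c_\delta=0$ otherwise.

A smooth $\xi$, which may depend on $\varepsilon$, is *$\delta$-admissible* if it is supported in $\{\rho\ge L^{-3/2}\}$, has moderate $C^2$ norm, and satisfies

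$$2|\xi|\le(1-\delta)\rho,\qquad 2|\xi|\le c_\delta\ \text{ for }|y|\le\delta .$$

**Proposition 1.** Let $A=LA_0$, where $A_0$ is now any fixed smooth field. Let $\xi$ be $\delta$-admissible, and put $A'=A+L\nabla^\perp\xi/\rho$. If $F_A[u]$ is moderate, then

$$F_A[u]\ge L^2\int\Big(\xi\operatorname{curl}A_0-\frac{|\nabla\xi|^2}{2\rho}\Big)+\frac\delta4F_{A'}[u]-o(1/L).\tag{10}$$

*Proof.* By the energy bound and Lemma 1, $\||\psi|^2-\rho\|_2$ is negligible. Expanding $(\nabla-iA)u$ about $A'$ gives, up to a negligible error,

$$F_A=L^2\int\Big(\xi\operatorname{curl}A_0-\frac{|\nabla\xi|^2}{2\rho}\Big)+F_{A'}+LI,\qquad I=\int\frac{\eta^2}\rho\nabla^\perp\xi\cdot j(u).$$

It remains to bound $L|I|$.

*Localization.* Let $h=L^{-K}$, with $K$ large. Take a smooth partition of unity $\chi_k$ with $|\nabla\chi_k|\le C/h$, supported in squares $Q_k$ of side $3h/2$ centred on $h\mathbb Z^2$. Each square is either centred on the axis or disjoint from the strip. We keep only those on which $\xi\chi_k\not\equiv0$.

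Let $A_k$ be the value of $A'$ at the centre of $Q_k$. Put $u_k=ue^{-iA_k\cdot z}$ and $\hat u_k=u_k/\max(1,|u_k|)$. On $Q_k$,

$$f_0(\hat u_k)\le(1+1/L)f_{A'}(u)+L^{C-2K}|\psi|^2,\tag{11}$$

with $C$ independent of $K$. We choose $K$ so that the last term is at most $L^{-2}|\psi|^2$.

Up to a negligible error, $I=\sum_kI_k$, where

$$I_k=\int_{|y|>w}\nabla^\perp(\xi\chi_k)\cdot j(\hat u_k).$$

There are four errors to check.

- The gauge change contributes $\int(|\psi|^2/\rho)\nabla^\perp(\xi\chi_k)\cdot A_k$, which vanishes if $|\psi|^2$ is replaced by $\rho$.
- The strip contributes a moderate multiple of $w^{1/4}\|\psi\|_{L^4(Q_k)}\|\eta\nabla u_k\|_{L^2(Q_k)}$.
- Truncation changes $j$ by at most $(|u|^2-1)_+|\nabla u_k|$.
- Replacing $\eta^2/\rho$ by 1 is controlled by Lemma 1(i).

We claim that, up to a negligible error,

$$L|I_k|\le\kappa\Big(1-\frac\delta2\Big)\int\chi_kf_0(\hat u_k)+o(1)\int_{Q_k}f_0(\hat u_k).\tag{12}$$

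Note that $f_0\ge\eta^2e_{\varepsilon L}$ wherever $\eta\ge1/L$.

*Squares off the axis.* Here $\eta^2\ge(1-o(1))\rho$ by (5). Equation (8) with $r=\varepsilon L$, together with $2|\xi|\le(1-\delta)\rho$, gives (12).

*Squares on the axis, $s<\infty$.* Evaluate $p$ and $S$ at the centre. Since $\xi\chi_k\not\equiv0$, we have $S\le1-\delta+o(1)$. By (5) and Lemma 2(i), Lemma 3 applies with

$$m=\eta^2,\qquad m_0=(1-o(1))p,\qquad \ell=\varepsilon^{1-S-\delta/2},$$

and $g\le f_0$. We have $2|\xi|\le p(1-S-\delta+o(1))$. Since $(1-S-\delta)/(1-S-\delta/2)\le1-\delta/2$, (12) follows.

*Squares on the axis, $s=\infty$.* Now $p\ge U+\delta-o(1)$. Put $q=p-U-\delta/4$ and $m=\eta^2-q$. By (5), $m\ge\delta/8$ on $Q_k$, and $m\ge U$ off the strip.

Split $f_0\ge q\,e_{\varepsilon L}+m\,e_{\varepsilon L}$. Apply (8) to the first term, and Lemma 3 with $m_0=U$ and $\ell=wL$ to the second. The sum is

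$$(q+\beta U-o(1))L|I_k|\le2\kappa\int|\xi|\chi_kf_0+o(1)\int_{Q_k}f_0,$$

up to a negligible error. Here $q+\beta U=c-\delta/4$ and $2|\xi|\le c-\delta+o(1)$, so (12) holds again.

Finally, sum (12) over the moderately many squares, which have bounded overlap. With (11) and $\kappa$ close to 1, this gives $L|I|\le(1-\delta/4)F_{A'}+o(1/L)$. ∎

Every $\xi\in\mathcal K$ is a limit, in the norm $(\int|\nabla\xi|^2/\rho)^{1/2}$, of fixed admissible functions. To see this, let $T_\theta$ be smooth and odd, with $0\le T_\theta'\le1$, $T_\theta=0$ on $[-\theta,\theta]$, and $T_\theta'=1$ outside $[-2\theta,2\theta]$.

First, $T_\theta(\xi)$ has compact support in $\Omega$ and converges to $\xi$ as $\theta\to0$. Next, replace $x$ by $(1+\theta')x$. This preserves the constraints and, when $s=\infty$, moves the support of the trace away from the jump of $c$. Mollifying in $x$ and then in $y$ violates the constraints by an arbitrarily small amount in the supremum norm. A second truncation removes the violation and leaves a margin $\delta$.

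Consequently, for any $u$ of moderate energy,

$$\liminf\frac{F_{LA_0}[u]}{L^2}\ge\int\Big(\xi_b\operatorname{curl}A_0-\frac{|\nabla\xi_b|^2}{2\rho}\Big).\tag{13}$$

#### 2. Upper bound

We return to $A_0=b(-y,0)$. Let $\mathcal V$ be the space of compactly supported vector fields that are smooth up to the axis from either side. For $v\in\mathcal V$, the measure $\varpi=\operatorname{curl}v$ has an area density $\varpi_2$ and a line density $\varpi_1$ on the axis. Put

$$N(v)=\frac12\int\rho|\varpi_2|+\frac12\int_{-1}^1c|\varpi_1|\,dx .$$

**Proposition 2.** For every $v\in\mathcal V$,

$$\limsup\frac{\min F_A}{L^2}\le\frac12\int\rho|v-A_0|^2+N(v).$$

*Proof. Positions.* Choose $O(L)$ points $z_i$ and signs $d_i$ such that $(2\pi/L)\sum d_i\delta_{z_i}\to\varpi$. We also require that the unsigned sums, on and off the axis, converge to $|\varpi_1|$ and $|\varpi_2|$.

This is achieved by spacing points on the axis according to $|\varpi_1|$, and by filling squares of side $L^{-1/4}$ with regular grids. Any disc of radius $t$ about a point then contains at most $CLt$ other points. In particular, the discs $\mathcal B_i$ of radius $r_0=L^{-2}$ about the $z_i$ are disjoint.

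*Flow outside the cores.* Let $\Gamma(z)=(-y,x)/|z|^2$ and

$$Y=\sum_id_i\Gamma(z-z_i)\,\mathbf 1_{|z-z_i|>r_0}.$$

Then $Y/L\to\Gamma*\varpi/2\pi$ in $L^2_{\rm loc}$. To prove this, split $\Gamma$ into a bounded continuous part and a part supported in $|z|\le\theta$. The contribution of the first converges locally uniformly. The contribution of the second to $Y$ has squared norm at most

$$C\sum_i\ln\frac1{r_0}+C\sum_{i\ne k}\ln_+\frac{4\theta}{|z_i-z_k|}\le CL\ln L+C\theta L^2 .$$

Now let $\theta\to0$.

On $\Omega$ we can write $v-\Gamma*\varpi/2\pi=\nabla\phi$, with $\phi\in H^1$ of compact support. Take $u=e^{iL\phi}\prod_iu_i$, where $u_i=e^{id_i\arg(z-z_i)}$ outside $\mathcal B_i$ and $|u_i|\le1$ inside. With $Z=Y+L\nabla\phi-A$, for any $\theta>0$,

$$F_A[u]\le\frac12\int\eta^2|Z|^2+(1+\theta)\sum_i\int_{\mathcal B_i}f_0(u_i)+\frac C\theta\int_{\cup\mathcal B_i}|Z|^2 .$$

By Lemma 1 and the strong convergence of $Z/L$, the first term is $\frac12L^2\int\rho|v-A_0|^2+o(L^2)$, and the last is $o(L^2)$.

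*Cores.* Centre the coordinates at $z_i$ and take $d_i=1$; the other sign follows by conjugation. By (5), the ordinary core $\min(1,|z|/\varepsilon)e^{i\arg z}$ costs at most $\pi L(\rho(z_i)+o(1))$. This suffices off the axis, and on the axis wherever $c\ge p-C\theta$.

If $\beta<1$ and $p\ge U+\theta$, Lemma 1(ii) gives $\eta^2\le p-U+o(1)$ for $|z|\le\sigma/L$. The same core then costs at most

$$\pi L[(1-\beta)(p-U)+\beta p+o(1)]=\pi L(c+o(1)).$$

Suppose next that $\theta\le p\le U-\theta$ and $S'=\min(S(p),1)-\theta>0$. Put $\ell=\varepsilon^{1-S'}$, and keep $u_i=e^{i\arg z}$ for $|z|\ge\ell$. In the upper half of the disc $|z|<\ell$, define

$$u_*=\exp\Big(i\Big[\frac\pi2+\frac{|z|}\ell\Big(\arg z-\frac\pi2\Big)\Big]\Big),$$

and set $u_*(x,-y)=\overline{u_*(x,y)}$. In this disc take $u_i=u_*$ for $|y|\ge\varepsilon$, and

$$u_i=\frac{|y|}\varepsilon u_*+\Big(1-\frac{|y|}\varepsilon\Big)\frac{x+iy}\ell\qquad\text{for }|y|\le\varepsilon .$$

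This map is continuous and has the required boundary value. Outside the layer $|y|\le\varepsilon$, it has unit modulus and gradient $O(1/\ell)$. The layer has area $O(\varepsilon\ell)$, and in it $|\nabla u_i|\le C/\varepsilon$ and $\eta^2\le\varepsilon/\ell$, by Lemma 2(ii). So the disc $|z|<\ell$ costs $O(1)$, and the whole core costs at most

$$\pi Lp(1-S')+o(L)\le\pi L(c+\theta+o(1)).$$

The only points left have $s=\infty$ and $|p-U|<\theta$. Their fraction tends to zero with $\theta$, and we give them ordinary cores. Summing and letting $\theta\to0$ bounds the core energy by $L^2N(v)+o(L^2)$.

*Normalization.* The missing norm is at most $\|\eta^2(1-|u|^2)\|_2\,|\cup\mathcal B_i|^{1/2}=o(\varepsilon L)$. Multiplying $u$ by a constant to restore it changes $F_A$ by $o(L^2)$. ∎

#### 3. Energy, current and winding numbers

*Proof of (a).* We use convex duality, as in [8]. Fenchel duality [16] in $L^2(\rho\,dx\,dy)$ gives

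$$\inf_{v\in\mathcal V}\Big[\frac12\int\rho|v-A_0|^2+N(v)\Big]=\max_X\int\rho\Big(X\cdot A_0-\frac12|X|^2\Big),$$

where $X$ ranges over fields with $\int\rho X\cdot v\le N(v)$ for all $v\in\mathcal V$.

Testing with gradients shows that $\rho X$ is divergence-free on $\mathbb R^2$. Hence $\rho X=-\nabla^\perp\xi$ with $\xi\in H_0^1(\Omega)$, and the constraint becomes $|\int\xi\,d\varpi|\le N(v)$. Arbitrary smooth $\varpi_1$ and $\varpi_2$ can be realized on $\overline\Omega$, so $\xi\in\mathcal K$. The maximum is therefore at most $D(\xi_b)$. Proposition 2 and (13) now give (a).

*Proof of (b).* For a smooth compactly supported field $X$ and real $t$,

$$F_{A+tLX}[u]=F_A[u]-tL\int X\cdot J+O(t^2L^2).$$

Apply (13) to the left side and (a) to the right side. This gives

$$\limsup\ t\int X\cdot J/L\le t\int X\cdot\nabla^\perp\xi_b+Ct^2 .$$

Letting $t\to0$ from both sides proves (b). By Hölder's inequality, $J/L$ is bounded in $L^{4/3}(\Omega)$, so the convergence also holds weakly there.

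*Proof of (c).* At the crossings $c>0$. By (5) or Lemma 2(i), $\int_{-w}^w\eta^{-2}dy\le\varepsilon^{3\gamma}$ there, for some $\gamma\in(0,1/3)$. Call $\tau$ *good* if $\oint_{\partial\mathcal R_\tau}f_0(u)\le\varepsilon^{-\gamma}$. The other values form a set of negligible measure.

On a good contour, the variation of $u$ across the strip is $O(\varepsilon^\gamma)$, by Cauchy–Schwarz. Off the strip, the derivative of $(1-|u|)^2$ along the contour is at most $C\varepsilon f_0(u)$, and its integral is at most $C\varepsilon^{2-\gamma}$. So $|u|-1$ is uniformly negligible on the contour.

Thus $2\pi n(\tau)=\oint j(u)/|u|^2$. After integration over $\tau$, we may replace the integrand by

$$\eta^2j(u)/\rho=(J+A|\psi|^2)/\rho$$

and restore the bad contours, with negligible error. Divided by $L$, this field converges weakly to $\nabla^\perp\xi_b/\rho+A_0$, whose curl is $\nu$. This proves (c). ∎

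### D. Critical field and number of vortices

**Theorem 2.** The measure $\nu$ vanishes if and only if $b\le b_1$, where

$$b_1=\begin{cases}b_h[1-S(1)],&s\sqrt{\pi U}\le1,\\0,&s\sqrt{\pi U}>1.\end{cases}$$

If $s\sqrt{\pi U}<1$, the following also hold for small $\varepsilon$.

(i) For $b<b_1$, ground states have no zeros in any fixed compact subset of $\Omega\setminus\{y=0\}$. For every rectangle, $n(\tau)=0$ outside a set of $\tau$ of measure $o(1)$.

(ii) For $b>b_1$, ground states have zeros in $\Omega$, with total winding of order $L$ around some rectangle.

In physical units this is Eq. (1).

*Proof.* The condition $\xi_M\in\mathcal K$ gives $b_1=b_h\inf_{0<p\le1}c/p^2$. We have $S(0)=s\sqrt{\pi U}$. If this exceeds 1, then $c=0$ for small $p$, and $b_1=0$.

Otherwise, write $p=Ue^{-\alpha}$ for $0<p<U$. Then

$$-S'(p)=\frac s{\sqrt{2U}}\int_0^1\Big(\int_{t^2}^1e^{-\alpha q}\,dq\Big)^{-1/2}dt .$$

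This increases with $\alpha$, and $S=0$ for $p\ge U$. Hence $S$ is convex. Since $1-S(0)\ge0$, the ratio $(1-S(p))/p$ is nonincreasing, and its infimum is attained at $p=1$.

If $S(0)<1$, then $c>0$ along the whole barrier, so (ii) follows from Theorem 1(c).

For (i), multiply $\xi_M$ by a smooth cutoff in $\rho$ that rises from 0 to 1 between $L^{-3/2}$ and $2L^{-3/2}$. The resulting $\xi$ is $\delta$-admissible with $\delta=(1-b/b_1)(1-S(0))$. By (7), $D(\xi)=D(\xi_M)-O(L^{-3})$.

The linear field $A_0+(b/b_h)\nabla^\perp(1-V)$ is curl-free, so it equals a gradient $\nabla\phi$. By Lemma 1(i), the trial state $u=e^{iL\phi}$ has energy $L^2D(\xi_M)$ up to a negligible error. Comparing with (10), every ground state satisfies

$$F_{A'}[u]=O(1/L).\tag{14}$$

On each compact subset of $\Omega$, we have $A'=L\nabla\phi$ for small $\varepsilon$.

The chemical potential of $\psi$ is bounded, because $\varepsilon^2E_A[\psi]$ is. The maximum principle and interior estimates then give $|\psi|\le C$ and, on $\Omega$, $|\nabla\psi|\le C/\varepsilon$. A zero in a compact subset of the wells would therefore cost a fixed amount of potential energy, contradicting (14).

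On good contours, $|n(\tau)|$ is at most $C\oint_{|y|>w}|\nabla(ue^{-iL\phi})|$ plus a negligible term. By (14), its integral over $\tau$ is $O(L^{-1/2})$. Since $n(\tau)$ is an integer, (i) follows. ∎

In particular, a barrier lower than the chemical potential leaves the threshold unchanged at leading order, unless its ends are opaque. For $U>1$, the ratio $b_1/b_h$ takes every value in $(0,1)$ as $s$ and $U$ vary.

**Theorem 3.** (a) For every $b$, $\nu\le\nu^0$ off the axis.

(b) For every $b$, either $\nu=\nu^0$ or $\nu(\Omega)>\nu^0(\Omega)$. If $b_1<b_h$, the strict inequality holds for all $b>b_1$.

(c) If $b_1<b_h$, there is $b_2>b_h$ such that, for $b_1<b<b_2$, the measure $\nu$ is nonzero and is carried entirely by the barrier.

*Proof.* (a) By comparison, $\xi_b\le\xi^0$, so the contact set $\{\xi_b=\rho/2\}$ lies in that of $\xi^0$. Solutions of an obstacle problem with a smooth obstacle are locally in $W^{2,q}$ for all finite $q$ [17]. Off the axis, each measure therefore equals $b+\operatorname{div}(\nabla\rho/2\rho)$ on its contact set and vanishes elsewhere.

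(b) Put $\omega=\xi^0-\xi_b\ge0$, so that $\nu-\nu^0=-\operatorname{div}(\nabla\omega/\rho)$. Choose $\theta<\min(1,b_h/b)$. Since $\xi^0\le\xi_M$, the measure $\nu^0$ vanishes on $\{\rho\le\theta\}$.

Let $\zeta=\min(\rho^2/\theta^2,1)$. Testing with $(\zeta-t)_+$ and letting $t\downarrow0$ gives

$$\nu(\Omega)-\nu^0(\Omega)\ge\int\zeta\,d(\nu-\nu^0)=\frac2{\theta^2}\Big[\oint_{\rho=\theta}\omega|\nabla\rho|+b_h\int_{0<\rho<\theta}\omega\Big].\tag{15}$$

If $\xi^0\in\mathcal K$, then $\nu=\nu^0$. Otherwise, by symmetry, $\xi^0(x_0,0)>c/2$ at some $x_0\ge0$. Let $x_1$ be the last contact point of $\xi^0$ on the axis beyond $x_0$, or $x_0$ itself if there is none. Since $c/p$ is nonincreasing, $\xi^0>c/2$ at $x_1$ and just beyond it. Thus $\omega>0$ there.

The segment $(x_1,1)$ joins these points to the layer $\{0<\rho<\theta\}$ within the open set $\{\xi^0<\rho/2\}$. On that set $\omega$ is a nonnegative supersolution. The strong maximum principle makes it positive in the layer, so (15) is positive.

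If $b_1<b_h$, then $\xi^0=\xi_M\notin\mathcal K$ for $b_1<b\le b_h$. By monotonicity in $b$, $\xi^0\notin\mathcal K$ for larger $b$ as well.

(c) At $b=b_h$, the difference $\xi_M-\xi_b$ is a nonzero, nonnegative supersolution. It is therefore bounded below by a positive constant near the origin. Away from the origin, $\xi_M/\rho=\rho/2$ stays below $1/2$. Hence $\xi_{b_h}\le\rho/(2q)$ for some $q>1$.

Since $\xi_b\le\max(1,b/b_h)\,\xi_{b_h}$, the constraint in the wells is inactive for $b<b_2:=qb_h$. ∎

## IV. Conclusions

We have derived from the Gross–Pitaevskii energy the cost of a vortex in a thin barrier, Eq. (3), the resulting vortex distribution, and the critical field, Eq. (1). This replaces the numerical comparison of [3] by an equilibrium law for all heights and all thin widths of the barrier. It also locates the enhancement. The additional vortices lie on the barrier, while the wells hold no more than they would without it. Whenever the first threshold is lowered, the threshold for the wells is raised.

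The results concern ground states at leading order in $\ln(R/l_h)$. Apart from Theorem 2(i), vortex numbers are determined up to $o(L)$. On opaque parts of the barrier we count vorticity and do not locate individual zeros. The detuning gradients reported in [3] come from finite-rate ramps at finite $\varepsilon$, and Eq. (1) is not a prediction for those numbers.
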